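# The Biane–Cantini–Sportiello determinant for an arbitrary rational kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane, Cantini and Sportiello regarded a 2-staircase Schur function as a polynomial in two of its variables and factorized the determinant of its coefficient matrix. These Schur functions are Izergin–Korepin type determinants at roots of unity. We show that the factorization holds for the Izergin–Korepin type determinant of *every* rational kernel $Q(x,y)/P(x,y)$. We also find the rank and the inverse of the coefficient matrix, and prove a divisibility theorem for its minors. Special cases include the six-vertex model at arbitrary $q$, Lascoux's Gaudin functions, Tsuchiya's determinant, symplectic characters and Pfaffians. Finally, we evaluate the determinant of the first-row/first-column refined enumeration of alternating sign matrices, with arbitrary weights on inversions and on entries $-1$.

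## 1. Introduction

### 1.1 Notation

Let $V_h$ be the space of polynomials of degree at most $h$ in one variable. We identify a polynomial with its column of coefficients in the basis $1,x,\dots,x^h$. For $X=(x_1,\dots,x_n)$ put $\Delta(X)=\prod_{i<j}(x_j-x_i)$.

For $H(x,y)=\sum_{i,j=0}^h H_{ij}x^iy^j$ write
$$[H]=(H_{ij})_{0\le i,j\le h},\qquad |H|=\det[H].$$
The bound $h$ will always be clear from the context. Since $\det(H(u_i,v_j))_{0\le i,j\le h}=\Delta(u)\Delta(v)|H|$, a formula for $|H|$ is equivalent to a formula for a determinant of values of $H$.

Resultants are Sylvester determinants formed with the stated degree bounds. In the determinant evaluations below, a factor with a negative exponent is understood to be moved to the other side. The evaluations are then polynomial identities and can be specialized freely.

### 1.2 What was known

For $0\le \ell'\le\ell$, the 2-staircase partition is
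$$\lambda_{n,\ell,\ell'}=\big((n-1)\ell+\ell',\,(n-1)\ell,\,\dots,\,\ell+\ell',\,\ell,\,\ell',\,0\big).$$

**Theorem (Biane, Cantini and Sportiello [BCS, Theorem 2]).** *Let $m\ge1$ and $z=(z_1,\dots,z_{2m})$. Then*
$$\big|s_{\lambda_{m+1,\ell,\ell'}}(z,x,y)\big|
=c\,\prod_i z_i^{\ell'(\ell+1)}\prod_{i<j}\Big(\frac{z_i^{\ell+2}-z_j^{\ell+2}}{z_i-z_j}\Big)^{\ell}\;
s_{\lambda_{m,\ell,\ell'}}(z)^{(m-1)\ell+\ell'-1},\tag{1}$$
*where $c=(-1)^{m\binom{\ell+1}2+\binom{\ell'+1}2}$ if $\gcd(\ell+2,\ell'+1)=1$, and $c=0$ otherwise.*

They deduced a result on alternating sign matrices (ASMs). The matrix counting $n\times n$ ASMs by the positions of the 1's in the first and last rows has determinant $(-A_{n-1})^{n-3}$, where $A_n$ is the number of $n\times n$ ASMs. Their proof of (1) uses wheel conditions at roots of unity and the symmetry in all $2m+2$ variables. Lascoux [La2] had earlier given identities of a similar shape for rectangles and ordinary staircases.

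To my knowledge, (1) is the strongest published factorization of this kind. Two neighbouring lines of work address different quantities.

* Formulas and quadratic relations for refined ASM generating functions and boundary correlation functions appear in [St, CP, FP, BDZ, AR, Be, HY]. Several of them allow general weights. They concern the generating functions themselves, rather than the determinants of their coefficient matrices.
* The Cauchy-type identities of [Ok, IOTZ] evaluate determinants whose entries retain a Cauchy denominator.

### 1.3 New results

Fix $d\ge1$ and $e\ge0$. Let $P(x,y)$ and $Q(x,y)$ be **arbitrary** polynomials, of degree at most $d$ and $e$ respectively in each variable. Put $K(x,y)=Q(x,y)/P(x,y)$ and
$$F_n(X;Y)=\frac{\prod_{i,j=1}^nP(x_i,y_j)}{\Delta(X)\Delta(Y)}\,\det\big(K(x_i,y_j)\big)_{i,j=1}^n .$$
This is a polynomial, symmetric in $X$ and in $Y$ separately, of degree at most $(n-1)(d-1)+e$ in each variable. Cauchy's determinant evaluation says that
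$$F_n=1\quad\text{when } P=x+y,\ Q=1. \tag{2}$$

Now fix $m\ge1$, $X=(x_1,\dots,x_m)$ and $Y=(y_1,\dots,y_m)$. Set
$$\Phi(x,y)=F_{m+1}(X,x;\,Y,y),\qquad F_m=F_m(X;Y),\qquad \Pi=\prod_{i,j=1}^mP(x_i,y_j).$$
The matrix $[\Phi]$ has size
$$N=m(d-1)+e+1 .$$
Define
$$R(y)=\operatorname{Res}_x\big(P(x,y),Q(x,y)\big),\qquad
S(y,y')=\frac{\operatorname{Res}_x\big(P(x,y),P(x,y')\big)}{(y-y')^d},$$
$$\rho(Y)=\prod_jR(y_j)\prod_{j<k}S(y_j,y_k).$$
Here $S$ is a polynomial, because the second argument of the resultant may be replaced by $P(x,y')-P(x,y)$. Define $R^*$, $S^*$ and $\rho^*(X)$ in the same way with the roles of $x$ and $y$ exchanged. A star will always denote this exchange. In particular, we put
$$w(x)=\prod_i(x-x_i),\quad w^*(y)=\prod_j(y-y_j),\quad \pi(x)=\prod_jP(x,y_j),\quad \pi^*(y)=\prod_iP(x_i,y).$$

Let $\mathcal R$ be the polynomial ring over $\mathbb Z$ in $X$, $Y$ and the coefficients of $P$ and $Q$.

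**Theorem 1.**

**(a)** *In $\mathcal R$,*
$$\boxed{\;|\Phi|=(-1)^{md}\,|Q|\,|P|^m\;\rho^*(X)\,\rho(Y)\;\Pi^{\,d-1}\;F_m^{\,N-d-1}.\;}$$

**(b)** *For $d+1\le k\le N$, every $k\times k$ minor of $[\Phi]$ is divisible in $\mathcal R$ by $F_m^{\,k-d-1}$.*

**(c)** *Specialize all the data to a field so that $\Delta(X)\Delta(Y)\rho^*(X)\rho(Y)\,\Pi\,F_m\neq0$. Then*
$$\operatorname{rank}[\Phi]=\operatorname{rank}[Q]+m\big(\operatorname{rank}[P]-2\big).$$

**(d)** *Under the hypothesis of (c), any $f,g\in V_{N-1}$ have expansions*
$$\frac{w(x)f(x)}{\pi(x)}=f_0(x)+\sum_{j=1}^mf_j(x)K(x,y_j),\qquad
\frac{w^*(y)g(y)}{\pi^*(y)}=g_0(y)+\sum_{i=1}^mg_i(y)K(x_i,y),$$
*with $f_0,g_0\in V_e$ and all other $f_j,g_i\in V_d$. If moreover $|P||Q|\ne0$, then the inverse of $[\Phi]$ is given by*
$$F_m\;g^{T}[\Phi]^{-1}f=g_0^T[Q]^{-1}f_0-\sum_{i,j=1}^mK(x_i,y_j)\;g_i^T[P]^{-1}f_j .$$

Identity (1), including its sign and its gcd condition, is the special case
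$$P=\frac{x^{\ell+2}-y^{\ell+2}}{x-y},\qquad Q=\frac{x^{\ell'+1}-y^{\ell'+1}}{x-y}$$
of part (a); see §4.1. In Theorem 1 all $(d+1)^2+(e+1)^2$ coefficients of $P$ and $Q$ are free. Neither roots of unity nor symmetry between $X$ and $Y$ is needed.

The second result concerns ASMs. These are the square matrices with entries $0,\pm1$ whose nonzero entries alternate in sign and sum to 1 along each row and column. For an ASM $M$, let $\operatorname{neg}(M)$ be the number of entries $-1$, and let
$$\operatorname{inv}(M)=\sum_{i<i',\ j'\le j}M_{ij}M_{i'j'}$$
be its inversion number, as in [Be]. Let $A_n(s,t)$ be the sum of $s^{\operatorname{inv}(M)}t^{\operatorname{neg}(M)}$ over all $n\times n$ ASMs. Let $\mathcal B^n_{ij}(s,t)$ be the same sum restricted to those with $M_{i1}=M_{1j}=1$.

The unweighted matrix $\mathcal B^n(1,1)$ is the second of the two doubly-refined enumerations introduced in [BCS]. Its determinant is not evaluated there.

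**Theorem 2.** *For $n\ge2$,*
$$\det\big(\mathcal B^n_{ij}(s,t)\big)_{i,j=1}^n=s^{(n-1)^2}\;t^{\binom{n-1}2}\;A_{n-1}(s,t)^{\,n-2}.$$

For example,
$$\mathcal B^3(s,t)=\begin{pmatrix}1+s&0&0\\0&s+st&s^2\\0&s^2&s^3\end{pmatrix},\qquad
\mathcal B^4(1,1)=\begin{pmatrix}7&0&0&0\\0&7&5&2\\0&5&6&3\\0&2&3&2\end{pmatrix}$$
have determinants $s^4t(1+s)$ and $49=A_3^2$. We prove a fully inhomogeneous version, Theorem 9, in §5.

The idea of both proofs is to border the coefficient matrix so that it becomes equivalent to a larger matrix with a simple structure. For Theorem 1 that matrix is $[Q]\oplus(-\mathsf K^{-1}\otimes[P])$, where $\mathsf K=(K(x_i,y_j))$. The bookkeeping is in the spirit of Cayley's determinant of a complex [GKZ, Appendix A]. When $\operatorname{rank}[P]=2$, part (c) reflects the classical fact that Schur complements inherit displacement rank [KS].

## 2. Two lemmas

In this section $\mathbb K$ is a field, and all determinants are taken in monomial bases.

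**Lemma 3.** *Let $P_1,\dots,P_m\in V_d$ and $Q_1,\dots,Q_m\in V_e$, and put $\pi=P_1\cdots P_m$. The following hold, with signs that depend only on $m,d,e$.*

*(i) The map $V_{d-1}^m\to V_{md-1}$ given by $(f_j)\mapsto\sum_jf_j\,\pi/P_j$ has determinant $\pm\prod_{j<k}\operatorname{Res}(P_j,P_k)$.*

*(ii) Let $E=V_e\oplus V_d^m$, with slots numbered $0,\dots,m$. Define $\mu:E\to V_{md+e}$ by*
$$\mu(f_0,\dots,f_m)=\pi f_0+\sum_{j=1}^mf_jQ_j\,\pi/P_j .$$
*Let $\kappa_j\in\ker\mu$ have $Q_j$ in slot $0$, $-P_j$ in slot $j$, and zero elsewhere. Let $\kappa$ be the matrix with columns $\kappa_j$. Then, for every linear map $L:E\to\mathbb K^m$,*
$$\det\begin{pmatrix}\mu\\L\end{pmatrix}=\pm\det(L\kappa)\prod_j\operatorname{Res}(P_j,Q_j)\prod_{j<k}\operatorname{Res}(P_j,P_k).$$

*Proof.* These are polynomial identities, so we may take generic complex coefficients.

(i) Both sides are homogeneous of degree $(m-1)d$ in each $P_j$. We may therefore assume that $P_j$ is monic, with roots $\xi_j=(\xi_{j1},\dots,\xi_{jd})$.

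Use the values at $\xi_j$ as coordinates on the $j$-th summand of the source, and the values at all $md$ roots as coordinates on the target. The map becomes diagonal, with entries $\prod_{k\ne j}P_k(\xi_{ja})$. Their product is $\pm\prod_{j<k}\operatorname{Res}(P_j,P_k)^2$. Returning to monomial bases multiplies the determinant by
$$\frac{\prod_j\Delta(\xi_j)}{\Delta(\xi_1,\dots,\xi_m)}=\pm\prod_{j<k}\operatorname{Res}(P_j,P_k)^{-1}.$$

(ii) Let $c_j$ be the coefficient of $x^d$ in $P_j$, and let $\mu_0$ be the restriction of $\mu$ to $E_0=V_e\oplus V_{d-1}^m$. We first show that
$$\det\mu_0=\pm\prod_jc_j\prod_j\operatorname{Res}(P_j,Q_j)\prod_{j<k}\operatorname{Res}(P_j,P_k).\tag{3}$$
Both sides have degree $e+1+(m-1)d$ in each $P_j$, so we may again take $P_j$ monic.

Describe an element of $V_{md+e}$ by its quotient and remainder on division by $\pi$. This change of coordinates has determinant $\pm1$. It makes $\mu_0$ block triangular, with diagonal blocks the identity of $V_e$ and the map
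$$(f_j)\longmapsto\sum_jf_jQ_j\,\pi/P_j \bmod\pi .$$
The determinant of the second block is computed as in (i). Each diagonal entry acquires the extra factor $Q_j(\xi_{ja})$, and these factors multiply to $\prod_j\operatorname{Res}(P_j,Q_j)$. This proves (3).

The monomial basis of $E_0$, followed by $\kappa_1,\dots,\kappa_m$, is a basis of $E$ of determinant $\pm\prod_j c_j$. In this basis $\binom{\mu}{L}$ is block triangular, with diagonal blocks $\mu_0$ and $L\kappa$. Now apply (3). ∎

For a linear map $\mu:\mathbb K^r\to V_h$, let $\mu(x)$ denote the row vector such that $\mu(x)v$ is the polynomial $\mu v$ evaluated at $x$.

**Lemma 4.** *Let $X,Y\in\mathbb K^m$ satisfy $\Delta(X)\Delta(Y)\ne0$. Let $N\ge1$ be any integer and put $r=N+2m$. Suppose we are given*

* *an $r\times r$ matrix $\Omega$ and linear maps $\mu,\mu^*:\mathbb K^r\to V_{N+m-1}$;*
* *$r\times m$ matrices $\kappa,\kappa^*$, with columns $\kappa_j,\kappa_i^*$, such that $\mu\kappa=\mu^*\kappa^*=0$;*
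* *$m\times r$ matrices $L,L^*$ such that $L\kappa=L^*\kappa^*=I_m$.*

*Assume that, for some nonzero scalars $\sigma_i,\sigma_j^*$,*
$$\mu(x_i)\,\Omega=\sigma_i\,\kappa_i^{*T},\qquad \Omega\,\mu^*(y_j)^T=\sigma_j^*\,\kappa_j\qquad(1\le i,j\le m).\tag{4}$$
*Put $\delta=\det\binom{\mu}{L}$ and $\delta^*=\det\binom{\mu^*}{L^*}$. Then*
$$\mu(x)\,\Omega\,\mu^*(y)^T=w(x)\,w^*(y)\,H(x,y)$$
*for a polynomial $H$ of degree at most $N-1$ in each variable, and the following hold.*

*(i)* $\displaystyle |H|=(-1)^m\,\delta\delta^*\,\det\Omega\;\frac{\Delta(X)\Delta(Y)}{\prod_i\sigma_i\sigma_i^*}.$

*(ii) If $\delta\delta^*\ne0$, then $\operatorname{rank}[H]=\operatorname{rank}\Omega-2m$.*

*(iii) If $\delta\delta^*\det\Omega\neq0$, $\mu\hat f=wf$ and $\mu^*\hat g=w^*g$, then $g^T[H]^{-1}f=\hat g^T\Omega^{-1}\hat f$.*

*Proof.* By (4) and $\mu\kappa=\mu^*\kappa^*=0$, the polynomial $\mu(x)\Omega\mu^*(y)^T$ vanishes when $x=x_i$ and when $y=y_j$. So $H$ exists.

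Let $\tau:\mathbb K^r\to V_{N-1}$ send $v$ to the quotient of $\mu v$ on division by $w$. Let $\varepsilon$ be the $m\times r$ matrix with rows $\mu(x_i)/\sigma_i$. Form the square matrix
$$U=\begin{pmatrix}\tau\\\varepsilon\\L\end{pmatrix},$$
and define $\tau^*,\varepsilon^*,U^*$ in the same way.

The map sending $h\in V_{N+m-1}$ to its quotient by $w$, followed by $h(x_1),\dots,h(x_m)$, has determinant $(-1)^{mN}\Delta(X)$. To see this, use the unitriangular basis $1,\dots,x^{m-1},w,\dots,x^{N-1}w$. Hence
$$\det U=(-1)^{mN}\,\delta\,\Delta(X)\Big/\prod_i\sigma_i,\tag{5}$$
and similarly for $U^*$.

Hypothesis (4) says that $\varepsilon\Omega=\kappa^{*T}$ and $\Omega\varepsilon^{*T}=\kappa$. Both $U\kappa$ and $U^*\kappa^*$ are the block column with entries $0,0,I_m$. Also $\tau\Omega\tau^{*T}=[H]$. Therefore
$$U\,\Omega\,U^{*T}=\begin{pmatrix}[H]&0&\bullet\\0&0&I_m\\\bullet&I_m&\bullet\end{pmatrix}=:\mathcal M,$$
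where the bullets are unspecified blocks. Adding multiples of the middle block row and middle block column to the others removes the bullets. Hence
$$\det \mathcal M=(-1)^m|H|,\qquad \operatorname{rank}\mathcal M=\operatorname{rank}[H]+2m.$$
Together with (5), this gives (i) and (ii).

For (iii), the vector $U\hat f$ has blocks $(f,0,\bullet)$, and $U^*\hat g$ has blocks $(g,0,\bullet)$. Let $v=\mathcal M^{-1}U\hat f$ have blocks $(v_1,v_2,v_3)$. The second block row of $\mathcal Mv=U\hat f$ gives $v_3=0$. The first then gives $v_1=[H]^{-1}f$. Thus
$$\hat g^T\Omega^{-1}\hat f=(U^*\hat g)^Tv=g^T[H]^{-1}f.\qquad∎$$

## 3. Proof of Theorem 1

For (a) and (b), we work over the fraction field of $\mathcal R$, where $F_m\ne0$ by (2). For (c) and (d), we work over the given field. In either case the matrix $\mathsf K=(K(x_i,y_j))_{i,j=1}^m$ is invertible, and
$$\det \mathsf K=F_m\,\Delta(X)\Delta(Y)/\Pi .\tag{6}$$

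Apply the Schur complement formula to the last row and column of the determinant defining $F_{m+1}$. This gives
$$w(x)w^*(y)\frac{\Phi(x,y)}{F_m}=\pi(x)\pi^*(y)\Big(Q(x,y)-P(x,y)\sum_{i,j}K(x,y_j)\,(\mathsf K^{-1})_{ji}\,K(x_i,y)\Big).\tag{7}$$

Take $E,\mu,\kappa$ from Lemma 3(ii), with $P_j=P(x,y_j)$ and $Q_j=Q(x,y_j)$. Take $\mu^*,\kappa^*$ from the same construction applied to the polynomials $P(x_i,y)$ and $Q(x_i,y)$. The dimensions fit Lemma 4, since
$$\dim E=e+1+m(d+1)=N+2m,\qquad md+e=N+m-1.$$
Put
$$\Omega=[Q]\oplus\big(-\mathsf K^{-1}\otimes[P]\big).$$
Thus the $(0,0)$ block of $\Omega$ is $[Q]$, and for $i,j\geq1$ its $(j,i)$ block is $-(\mathsf K^{-1})_{ji}[P]$.

With $\mathbf x_h=(1,x,\dots,x^h)$ and $\mathbf y_h=(1,y,\dots,y^h)$, we have
$$\mu(x)=\pi(x)\big(\mathbf x_e,\;K(x,y_1)\mathbf x_d,\;\dots,\;K(x,y_m)\mathbf x_d\big),$$
$$\mu^*(y)=\pi^*(y)\big(\mathbf y_e,\;K(x_1,y)\mathbf y_d,\;\dots,\;K(x_m,y)\mathbf y_d\big).$$
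So the right side of (7) equals $\mu(x)\Omega\mu^*(y)^T$.

We now check (4). Slot $0$ of $\Omega\mu^*(y_j)^T$ is $\pi^*(y_j)Q_j$. For $k\geq1$, slot $k$ is
$$-\pi^*(y_j)\sum_i(\mathsf K^{-1})_{ki}\,\mathsf K_{ij}\,P_j ,$$
which equals $-\pi^*(y_j)P_j$ if $k=j$ and vanishes otherwise. Hence $\Omega\mu^*(y_j)^T=\pi^*(y_j)\kappa_j$. Symmetrically, $\mu(x_i)\Omega=\pi(x_i)\kappa_i^{*T}$. So (4) holds, with
$$\prod_i\sigma_i\sigma_i^*=\Pi^2 .$$

Since $\Pi\ne0$, no $P_j$ is zero. The columns of $\kappa$ are therefore independent, and $\kappa$ has a left inverse $L$. Likewise $\kappa^*$ has a left inverse $L^*$. Lemma 4 now applies, with $H=\Phi/F_m$.

The sign in Lemma 3(ii) is the same for $\delta$ and $\delta^*$. Hence
$$\delta\delta^*=\rho^*(X)\rho(Y)\big(\Delta(X)\Delta(Y)\big)^d.\tag{8}$$

**Part (a).** By (6),
$$\det\Omega=(-1)^{m(d+1)}\,|Q|\,|P|^m\Big(\frac{\Pi}{F_m\Delta(X)\Delta(Y)}\Big)^{d+1}.$$
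Substitute this and (8) into Lemma 4(i). The Vandermonde factors cancel, leaving
$$|H|=(-1)^{md}\,|Q|\,|P|^m\,\rho^*(X)\rho(Y)\,\Pi^{d-1}F_m^{-d-1}.\tag{9}$$
Since $|\Phi|=F_m^N|H|$, this proves (a).

**Parts (c) and (d).** By (8), $\delta\delta^*\ne0$. We have $\operatorname{rank}\Omega=\operatorname{rank}[Q]+m\operatorname{rank}[P]$, so Lemma 4(ii) gives (c).

Since $\delta\delta^*\neq0$, the maps $\mu$ and $\mu^*$ are surjective. This gives the expansions in (d). The formula for the inverse is Lemma 4(iii), with
$$\Omega^{-1}=[Q]^{-1}\oplus(-\mathsf K\otimes[P]^{-1}).$$

**Part (b).** The matrices $\tau,\tau^*$ in the proof of Lemma 4 have entries in $\mathcal R$, because $w$ and $w^*$ are monic. Therefore
$$[\Phi]=F_m\,\tau\Omega\tau^{*T}=F_m\,B_1\,J\,B_2,\qquad J=I_{e+1}\oplus(\mathsf K^{-1}\otimes I_{d+1}),$$
for some matrices $B_1,B_2$ over $\mathcal R$.

Up to a permutation of indices, $J$ is the direct sum of an identity matrix and $d+1$ copies of $\mathsf K^{-1}$. So each nonzero minor of $J$ is, up to sign, a product of $d+1$ minors of $\mathsf K^{-1}$, some possibly empty. By Jacobi's complementary minor formula, each of these is $\pm$ a minor of $\mathsf K$ divided by $\det\mathsf K$.

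By the Cauchy–Binet formula and (6), every $k\times k$ minor of $[\Phi]$ therefore lies in
$$F_m^{\,k-d-1}\;\mathcal R\big[(\Pi\,\Delta(X)\Delta(Y))^{-1}\big].$$
The irreducible factors of $\Pi\,\Delta(X)\Delta(Y)$ are the polynomials $P(x_i,y_j)$, $x_i-x_j$ and $y_i-y_j$. None of them divides $F_m$, since under the specialization (2) they remain nonconstant while $F_m$ becomes $1$. As $\mathcal R$ has unique factorization, (b) follows. ∎

## 4. Special cases

### 4.1 Fully symmetric families, and identity (1)

Let $\varphi$ be any monic polynomial of degree $d+1$, and let $g,h\in V_{e+1}$. Put
$$(f_1,f_2,f_3,\dots)=(g,\ h,\ g\varphi,\ h\varphi,\ g\varphi^2,\ h\varphi^2,\dots),\qquad
W_n(z_1,\dots,z_{2n})=\frac{\det(f_k(z_i))_{i,k=1}^{2n}}{\Delta(z)},$$
and take
$$P=\frac{\varphi(x)-\varphi(y)}{x-y},\qquad Q=\frac{h(x)g(y)-g(x)h(y)}{x-y}.$$

**Corollary 5.** *For $z=(z_1,\dots,z_{2m})$,*
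$$\big|W_{m+1}(z,x,y)\big|=(-1)^{m\binom d2}\,|Q|\,\prod_iR(z_i)\prod_{i<j}P(z_i,z_j)^{d-1}\;W_m(z)^{N-d-1}.$$

*Proof.* We first show that $W_n(X,Y)=F_n(X;Y)$. This identity is known [Ok, La2], and we include its short proof.

Take generic data. Put $s_i=\varphi(x_i)$, $t_j=\varphi(y_j)$, $a_i=(h/g)(x_i)$ and $b_j=(h/g)(y_j)$. After extracting the value of $g$ from each row and permuting columns, the numerator of $W_n$ becomes
$$\det\begin{pmatrix}\mathsf V_s&D_a\mathsf V_s\\\mathsf V_t&D_b\mathsf V_t\end{pmatrix}=\pm\Delta(t)^2\det(D_a\Lambda-\Lambda D_b).$$
Here $\mathsf V_s,\mathsf V_t$ are Vandermonde matrices, $D_a,D_b$ are diagonal, and $\Lambda=\mathsf V_s\mathsf V_t^{-1}$. Lagrange interpolation gives $\Lambda_{ij}=\prod_{k\ne j}(s_i-t_k)/(t_j-t_k)$. So the expression equals
$$\pm\prod_{i,j}(s_i-t_j)\;\det\Big(\frac{a_i-b_j}{s_i-t_j}\Big).$$
Restore the factors $g$ and divide by $\Delta(X,Y)=\pm\Delta(X)\Delta(Y)\prod_{i,j}(x_i-y_j)$. This gives $W_n=\pm F_n$, with a sign depending only on $n$. Taking $(g,h,\varphi)=(1,x,x^2)$ and using (2) shows that the sign is $+$.

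Now $P$ and $Q$ are symmetric, so $R^*=R$ and $S^*=S$. The matrix $[P]$ has ones on its antidiagonal and zeros below it, so $|P|=(-1)^{\binom{d+1}2}$.

The roots $\xi$ of the monic polynomial $P(\cdot,y)$ satisfy $\varphi(\xi)=\varphi(y)$. Hence
$$\operatorname{Res}_x\big(P(x,y),P(x,y')\big)=\prod_\xi\frac{\varphi(y)-\varphi(y')}{\xi-y'}=\frac{(y-y')^dP(y,y')^d}{(-1)^dP(y',y)},$$
that is, $S=(-1)^dP^{d-1}$. Substitute these values into Theorem 1(a). The signs from $S$ and $S^*$ cancel, and $d+\binom{d+1}2\equiv\binom d2 \pmod 2$. ∎

**Recovering (1).** Take $\varphi=x^{\ell+2}$, $g=1$ and $h=x^{\ell'+1}$, so that $d=\ell+1$ and $e=\ell'$. Then $W_n=s_{\lambda_{n,\ell,\ell'}}$, $|Q|=(-1)^{\binom{\ell'+1}2}$, and
$$R(z)=z^{\ell'(\ell+1)}\prod_{\zeta^{\ell+2}=1,\ \zeta\ne1}\frac{\zeta^{\ell'+1}-1}{\zeta-1}.$$
The last product is $1$ if $\gcd(\ell+2,\ell'+1)=1$, and $0$ otherwise. This is exactly (1).

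**Symplectic characters.** Write $x=u+u^{-1}$ and $\chi_k(x)=(u^k-u^{-k})/(u-u^{-1})$. Choose integers $1\le a<p/2$, and take $\varphi=u^p+u^{-p}$, $g=\chi_a$ and $h=\chi_{p-a}$.

We have $\varphi\chi_k=\chi_{k+p}+\chi_{k-p}$ and $\chi_{-k}=-\chi_k$. So the $f_k$ are related unitriangularly to $\chi_a,\chi_{p-a},\chi_{p+a},\chi_{2p-a},\dots$. By Weyl's formula, $W_n$ is the character of $Sp(4n)$ whose shifted highest weight consists of the first $2n$ positive integers congruent to $\pm a$ modulo $p$.

For $p=3$ and $a=1$, the highest weight is $\lambda_n=(n-1,n-1,\dots,1,1,0,0)$. In the variables $z_i=u_i+u_i^{-1}$, Corollary 5 then reads
$$\big|sp_{\lambda_{m+1}}(z,x,y)\big|=(-1)^m\prod_{i<j}(z_i^2+z_iz_j+z_j^2-3)\;sp_{\lambda_m}(z)^{m-2}.$$

### 4.2 Away from roots of unity

In (1), the zeros of $P(x,1)$ and $Q(x,1)$ are roots of unity. They can be replaced by $d+e$ free parameters. Write $\mathsf e_k$ for the elementary symmetric polynomials.

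**Corollary 6.** *Let $P=\prod_{k=1}^d(x-\alpha_ky)$ and $Q=\prod_{l=1}^e(x-\beta_ly)$. Then*
$$|\Phi|=C\,\prod_i(x_iy_i)^{de}\,\prod_{i<j}\prod_{k\ne l}(\alpha_kx_i-\alpha_lx_j)(\alpha_ky_i-\alpha_ly_j)\;\;\Pi^{d-1}F_m^{N-d-1},$$
*where*
$$C=(-1)^{md(e+1)}\,\mathsf e_d(\alpha)^{m(m-1)}\prod_{k=1}^d\mathsf e_k(\alpha)^m\prod_{l=1}^e\mathsf e_l(\beta)\prod_{k,l}(\alpha_k-\beta_l)^{2m}.$$

*Proof.* The matrices $[P]$ and $[Q]$ are antidiagonal, with $|P|=\prod_k\mathsf e_k(\alpha)$ and $|Q|=\prod_l\mathsf e_l(\beta)$. Multiplicativity of the resultant gives
$$R(u)=(-1)^{de}R^*(u)=u^{de}\prod_{k,l}(\alpha_k-\beta_l),$$
$$S(u,v)=S^*(u,v)=\mathsf e_d(\alpha)\prod_{k\ne l}(\alpha_ku-\alpha_lv).$$
Apply Theorem 1(a). ∎

For $Q=1$ and $\alpha=(1,t,\dots,t^{d-1})$, the polynomial $F_n$ is Lascoux's Gaudin function of level $d-1$ [La1]. Corollary 6 covers all levels and all $t$.

**Corollary 7.** *Let $P=x^2-\theta xy+y^2+\gamma$ and $Q=1$. Then*
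$$|\Phi|=\theta^m\prod_{i<j}S(x_i,x_j)S(y_i,y_j)\;\prod_{i,j}P(x_i,y_j)\;F_m^{\,m-2},$$
*where $S(u,v)=(u+v)^2-\theta^2(uv-\gamma)$.*

*Proof.* Here $|P|=\theta$, $R=R^*=1$ and $S^*=S$. We have $P(x,v)-P(x,u)=(v-u)(u+v-\theta x)$. So $S(u,v)$ is the product of $u+v-\theta\xi$ over the two roots $\xi$ of $P(\cdot,u)$, which is the stated polynomial. Apply Theorem 1(a). ∎

For $\gamma=0$ and $\theta=q+q^{-1}$, the polynomial $F_n$ is the domain-wall partition function of the six-vertex model at arbitrary $q$ [Iz], up to normalization. For $\gamma=\theta^2-4$, it is Tsuchiya's determinant for the model with a reflecting end [Ts, Ku], up to normalization and written in variables of the form $u+u^{-1}$.

### 4.3 Pfaffians

Let $P$ be symmetric. Let $Q=(y-x)Q_0$, where $Q_0$ is symmetric of degree at most $e-1$ in each variable. For even $n$ put
$$G_n(z)=\prod_{i<j}\frac{P(z_i,z_j)}{z_j-z_i}\;\operatorname{Pf}\big(K(z_i,z_j)\big)_{i,j=1}^n .$$
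Pfaffians of this type occur for symmetry classes of ASMs [Ku]. Let $R_0(y)=\operatorname{Res}_x(P,Q_0)$.

**Corollary 8.** *Let $m$ be even and $z=(z_1,\dots,z_m)$. Then*
$$\big|(y-x)\,G_{m+2}(z,x,y)\big|=|Q|\,|P|^m\Big(\prod_iR_0(z_i)\prod_{i<j}S(z_i,z_j)P(z_i,z_j)^{d-1}\Big)^2G_m(z)^{N-2d-2}.$$

*Proof.* Take generic data. Then $G_m\ne0$, because Schur's Pfaffian identity gives $G_m=1$ for $P=x+y$ and $Q_0=1$.

Set $X=Y=z$ and $\Pi_0=\prod_iP(z_i,z_i)$. Then
$$F_m=\Pi_0\,G_m^2,\qquad \Pi=\Pi_0\prod_{i<j}P(z_i,z_j)^2 .$$
Also $R(u)=\pm P(u,u)R_0(u)$, $R^*=(-1)^dR$ and $S^*=S$. Since $m$ is even,
$$\rho^*(z)\rho(z)=\Pi_0^2\prod_iR_0(z_i)^2\prod_{i<j}S(z_i,z_j)^2 .$$

By the Schur complement formula for Pfaffians, the ratio of the Pfaffians in $G_{m+2}(z,x,y)$ and $G_m(z)$ is
$$K(x,y)-\sum_{i,j}K(x,z_j)(\mathsf K^{-1})_{ji}K(z_i,y).$$
Comparing with (7) gives $(y-x)G_{m+2}(z,x,y)=G_m\,H(x,y)$, where $H=\Phi/F_m$. Now use (9). The total exponent of $\Pi_0$ is $2+(d-1)-(d+1)=0$, and the formula follows. ∎

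## 5. Alternating sign matrices

### 5.1 An inhomogeneous determinant

Put
$$a(x,y)=x+y,\qquad b(x,y)=q^{-1}x+qy .$$
Attach a parameter $x_i$ to row $i$ and a parameter $y_j$ to column $j$ of an ASM $M$. Give the entry in position $(i,j)$ the weight

* $1$ if $M_{ij}=1$;
* $-(q-q^{-1})^2x_iy_j$ if $M_{ij}=-1$;
* $a(x_i,y_j)$ if $M_{ij}=0$ and $\sum_{k<j}M_{ik}=\sum_{k<i}M_{kj}$;
* $b(x_i,y_j)$ if $M_{ij}=0$ and these two partial sums differ.

Let $Z_n(X;Y)$ be the sum, over all $n\times n$ ASMs, of the product of the weights. We use the following published result.

**Izergin–Korepin formula ([Iz]; see also [Ku]).** *$Z_n(X;Y)=F_n(X;Y)$ for $P=ab$ and $Q=1$.*

In the usual statement, both $1$ and $-1$ carry a square root of the weight given here to $-1$. Each row and column contains one more $1$ than $-1$, so the two normalizations differ only by an overall factor.

Consider ASMs of size $m+1$, with rows and columns numbered $0,\dots,m$. For $1\le i,j\le m$, define $D_{ij}$ as follows. For each such ASM with $M_{i0}=M_{0j}=1$, take the product of the weights of the entries outside row $0$ and column $0$, and add these products.

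**Theorem 9.** *For $m\ge1$,*
$$\det(D_{ij})_{i,j=1}^m=Z_m(X;Y)^{m-2}\;\prod_{i,j}(x_i+y_j)\;\prod_{j<k}(qx_k-q^{-1}x_j)(q^{-1}y_k-qy_j).$$

*Proof.* Work over $\mathbb K=\mathbb Q(q,X,Y)$, and use the notation of §3 with $P=ab$ and $Q=1$. Write
$$a_j=a(x,y_j),\quad b_j=b(x,y_j),\quad a_i^*=a(x_i,y),\quad b_i^*=b(x_i,y),$$
so that $P_j=a_jb_j$ and $P_i^*=a_i^*b_i^*$.

*Step 1: removing the first row and column.* Give row $0$ the parameter $x$ and column $0$ the parameter $y$. Since $Z_{m+1}$ is symmetric in the row parameters and in the column parameters, the total weight is $\Phi(x,y)$. Separating the ASMs with $M_{00}=1$ from the others gives
$$\Phi=Z_m\prod_kb_kb_k^*+a(x,y)\,\Psi(x,y),\qquad \Psi=\sum_{i,j}D_{ij}\,u_j(x)\,u_i^*(y),\tag{10}$$
where
$$u_j=\prod_{k<j}a_k\prod_{k>j}b_k,\qquad u^*_i=\prod_{k<i}a^*_k\prod_{k>i}b^*_k .$$

The matrix $(u_j(-y_i))_{i,j}$ is triangular, with diagonal entries
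$$\prod_{k<j}(y_k-y_j)\prod_{k>j}(qy_k-q^{-1}y_j).$$
Dividing its determinant by $\Delta(-Y)$ shows that the coefficient matrix of $u_1,\dots,u_m$ has determinant $\prod_{j<k}(qy_k-q^{-1}y_j)$. The same argument for the $u_i^*$ gives $\prod_{j<k}(q^{-1}x_k-qx_j)$. Hence
$$|\Psi|=\det D\;\prod_{j<k}(q^{-1}x_k-qx_j)(qy_k-q^{-1}y_j).\tag{11}$$

*Step 2: a formula for $\Psi$.* Let $\mathsf C=(1/a(x_i,y_j))_{i,j=1}^m$. By (2), identity (7) for the kernel $1/a$ reads
$$ww^*=\prod_ka_ka_k^*\;\Big(1-a(x,y)\sum_{i,j}\frac{(\mathsf C^{-1})_{ji}}{a_ja_i^*}\Big).$$
Multiply this by $\prod_kb_kb_k^*$ and subtract it from (7) for the kernel $1/(ab)$. Using (10) and dividing by $a(x,y)$, we obtain
$$ww^*\,\frac{\Psi}{Z_m}=\pi\pi^*\Big(\sum_{i,j}\frac{(\mathsf C^{-1})_{ji}}{a_ja_i^*}-b(x,y)\sum_{i,j}\frac{(\mathsf K^{-1})_{ji}}{P_jP_i^*}\Big).\tag{12}$$

*Step 3: applying Lemma 4.* We use the lemma with $N=m$, on the space $\mathbb K^m\oplus V_1^m$ of dimension $3m$. Put
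$$\Omega=\mathsf C^{-1}\oplus\big(-\mathsf K^{-1}\otimes[b]\big),\qquad
\mu(c,f)=\sum_j(c_jb_j+f_j)\,\frac{\pi}{P_j}\in V_{2m-1},\qquad L(c,f)=c .$$
Let $\kappa_j$ have $c_j=1$, $f_j=-b_j$, and all other components zero. Then $\mu\kappa=0$ and $L\kappa=I_m$. Define the starred objects symmetrically. The right side of (12) is then $\mu(x)\Omega\mu^*(y)^T$.

The vector $\Omega\mu^*(y_j)^T/\pi^*(y_j)$ has components
$$c_k=\sum_i(\mathsf C^{-1})_{ki}\mathsf C_{ij},\qquad f_k=-\sum_i(\mathsf K^{-1})_{ki}\mathsf K_{ij}\,b_j ,$$
so it equals $\kappa_j$. The other half of (4) follows symmetrically. As before, $\prod_i\sigma_i\sigma_i^*=\Pi^2$.

Put $\Pi_a=\prod_{i,j}(x_i+y_j)$. We have $|b|=-1$ and $\det\mathsf C=\Delta(X)\Delta(Y)/\Pi_a$. Together with (6), this gives
$$\det\Omega=\frac{(-1)^m\,\Pi_a\,\Pi^2}{Z_m^2\,(\Delta(X)\Delta(Y))^3}.$$

By Lemma 3(i), whose sign is the same for $\delta$ and $\delta^*$,
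$$\delta\delta^*=\prod_{j<k}\operatorname{Res}(P_j,P_k)\operatorname{Res}(P_j^*,P_k^*).$$
Multiplicativity of the resultant gives
$$\operatorname{Res}(P_j,P_k)=(y_k-y_j)^2(qy_k-q^{-1}y_j)(q^{-1}y_k-qy_j).$$
The resultant $\operatorname{Res}(P_j^*,P_k^*)$ is the same expression in $x_j,x_k$. Lemma 4(i), with $H=\Psi/Z_m$, now yields
$$|\Psi|=Z_m^{m-2}\,\Pi_a\prod_{j<k}(qx_k-q^{-1}x_j)(q^{-1}x_k-qx_j)(qy_k-q^{-1}y_j)(q^{-1}y_k-qy_j).$$
Comparison with (11) proves the theorem. ∎

### 5.2 Proof of Theorem 2

We first recall why an $n\times n$ ASM $M$ has exactly $2\operatorname{inv}(M)$ entries of weight type $a$. Put
$$c_{ij}=\sum_{k<i}M_{kj},\qquad r_{ij}=\sum_{k\le j}M_{ik}.$$
Both numbers lie in $\{0,1\}$, and the entry $(i,j)$ has type $a$ exactly when $c_{ij}=r_{ij}$. By definition, $\sum_{i,j} c_{ij}r_{ij}=\operatorname{inv}(M)$. Also $\sum_{i,j} c_{ij}=\binom n2$ and $\sum_{i,j} r_{ij}=\binom{n+1}2$, and these add up to $n^2$. Hence $\sum_{i,j}(1-c_{ij})(1-r_{ij})=\operatorname{inv}(M)$ as well.

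Now set all row parameters equal to $\xi$ and all column parameters equal to $\eta$, subject to $b(\xi,\eta)=1$. Put
$$a=\xi+\eta,\qquad s=a^2,\qquad t=-(q-q^{-1})^2\xi\eta=a^2+1-(q+q^{-1})a .$$
For $q^2\ne1$ the value of $a$ is arbitrary, so the pairs $(s,t)$ obtained in this way are Zariski dense in $\mathbb C^2$. It suffices to prove the theorem for these pairs.

The weight of an ASM $M$ is now $s^{\operatorname{inv}(M)}t^{\operatorname{neg}(M)}$. With $m=n-1$, we have $Z_m=A_m(s,t)$, and Theorem 9 becomes
$$\det D=A_m(s,t)^{m-2}\,a^{m^2}\,t^{\binom m2}.$$

The first row and first column of $\mathcal B^n$ vanish, except for the corner entry $\mathcal B^n_{11}=A_m(s,t)$. For $1\le i,j\le m$, restoring the weights of the first row and column of the ASM gives
$$\mathcal B^n_{i+1,j+1}=a^{i+j-1}D_{ij}.$$
These powers of $a$ multiply the determinant by $a^{m(m+1)-m}=a^{m^2}$. Therefore
$$\det\mathcal B^n=A_m(s,t)\,a^{m^2}\det D=s^{m^2}\,t^{\binom m2}\,A_m(s,t)^{m-1}.\qquad∎$$
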